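# The maximal injectivity radius of hyperbolic surfaces via Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of DeBlois's sharp upper bound on the injectivity radius of a finite-area hyperbolic surface, including the existence and finiteness of extremal surfaces. We write the angle 2π at the center of a Dirichlet polygon as a sum of signed terms, and estimate the sum first edge by edge and then vertex by vertex. The same formulas give a short proof of DeBlois's area bound for centered dual two-cells.

## 1. Introduction

The injectivity radius of a hyperbolic surface at $x$ is half the length of the shortest non-constant geodesic loop based at $x$. For $r>0$ put
$$\alpha(r)=2\arcsin\frac1{2\cosh r},\qquad \beta(r)=\arcsin\frac1{\cosh r}.$$
Let $g,n\ge0$ be integers with $2g-2+n>0$. The function
$$\Phi(r)=3(4g+n-2)\,\alpha(r)+2n\,\beta(r)$$
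decreases strictly from $(4g+2n-2)\pi>2\pi$ to $0$. Let $r_{g,n}$ be the unique solution of $\Phi(r)=2\pi$.

We reprove both main theorems of DeBlois [4], numbered 5.11 and 3.31 there.

**Theorem A.** *A complete, oriented, finite-area hyperbolic surface of genus $g$ with $n$ cusps has injectivity radius at most $r_{g,n}$ at every point. The surfaces that attain $r_{g,n}$ at some point form a non-empty finite subset of the moduli space $\mathfrak M_{g,n}$.*

**Theorem B.** *Let $C$ be a compact two-cell of the centered dual complex of a locally finite subset of $\mathbb H^2$, and suppose that every edge of $\partial C$ has length at least $d>0$. If $C$ is a triangle, its area is at least that of the equilateral triangle of side $d$. If $\partial C$ has $k>3$ edges, then*
$$\operatorname{Area}(C)\ge (k-2)A_m(d),$$
*where $A_m(d)$ is the largest area of a triangle with two sides of length $d$.*

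Centered dual cells are defined in §4. They play no part in our proof of Theorem A.

### Previous proofs

Bavard [1] proved the closed case of Theorem A using Böröczky's packing bound [3]. That bound is not sharp when there are cusps. I know of three written proofs of the general case.

1. The original proof [4] constructs the centered dual complex. It proves Theorem B and a non-compact analogue by induction on trees and by minimizing area over spaces of configurations of cyclic polygons.
2. DeBlois [5] classifies the local maxima of the maximal injectivity radius on Teichmüller space by deforming Delaunay triangulations. Together with a separate proof that a global maximum exists [7], this gives Theorem A.
3. Gendulphe [10] finds the maxima using Bavard's theory of generalized systoles and the Hessians of length functions in shearing coordinates.

An unpublished sketch by Agol, using deformations through cone surfaces, is acknowledged in [5]. Theorem A has been extended to several discs [7] and to surfaces with boundary [8, 10], and Theorem B is refined in [6]. Girondo and Muñoz [11] take the theorem of [8] as input and describe the Dirichlet polygons of extremal surfaces.

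### What is new

The contribution of this paper is the proofs. The difficulty in [4] is that the area of a Delaunay polygon that does not contain its circumcenter is not increasing in its side lengths. We work with angles instead, and such a polygon then contributes one negative term to a sum. We group this sum in two ways, by Voronoi edges and by Voronoi vertices. In each grouping the negative term is absorbed by a positive one.

The resulting proof of Theorem A treats closed and cusped surfaces together. It needs no Delaunay or centered dual complex, packing theorem, deformation or compactness argument. It uses right-triangle trigonometry, Gauss–Bonnet, the usual gluing criterion for hyperbolic polygons, and the following textbook fact ([2, Chapters 9–10]; [12, §§4.1–4.2]).

> **(D)** A Dirichlet polygon of a complete, oriented, finite-area hyperbolic surface has finitely many sides and meets the circle at infinity only in ideal vertices. Each ideal vertex corresponds to a cusp, and every cusp occurs.

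Several ingredients are classical. Cutting cells into right triangles and applying Jensen's inequality is a method of L. Fejes Tóth [9]. The circumscribed polygons in §3.3 are Beardon's [2, §7.16]. Step 3 of §4 is a planar comparison in the manner of Rogers and Böröczky [3], and Step 2 reproves DeBlois's observation that circumradius increases along a non-centered edge.

## 2. Angles in a Voronoi tessellation

For $h>0$ and $|u|\le\pi/2$ define
$$f_h(u)=\arcsin\frac{\sin u}{\cosh h}.$$
Then $f_r(\pi/6)=\alpha(r)/2$ and $f_r(\pi/2)=\beta(r)$. The function $f_h$ is odd, and for $|u|<\pi/2$,
$$f_h'(u)=\Bigl(1+\frac{\sinh^2h}{\cos^2u}\Bigr)^{-1/2}.\tag{1}$$
This derivative is strictly decreasing in $h$ and in $|u|$. In particular $f_h$ is strictly concave on $[0,\pi/2]$. Since $f_h(0)=0$, it is subadditive there, and $f_h(u)/u$ is strictly decreasing on $(0,\pi/2]$.

Let $S\subset\mathbb H^2$ be locally finite. The Voronoi cell $V_s$ of $s\in S$ is the set of points at least as close to $s$ as to any other point of $S$. These convex cells tessellate $\mathbb H^2$. An edge $e=V_s\cap V_t$ is an interval in the perpendicular bisector of its *dual segment* $[s,t]$. Call the midpoint $c$ of $[s,t]$ the *foot* of $e$, and call $h=\operatorname{dist}(s,c)$ the *height* of $e$. The foot need not lie on $e$.

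An *end* of $e$ is a pair $(e,v)$, where $v$ is one of the two endpoints of $e$, possibly ideal. Let $\theta$ be the angle at $v$ between $e$ and $[v,s]$, with $\theta=0$ if $v$ is ideal. By reflection in $e$, using $t$ instead of $s$ gives the same angle. The *weight* of the end is
$$u=\pi/2-\theta\in(-\pi/2,\pi/2].$$
Ideal ends have weight $\pi/2$. The weight is positive exactly when $c\ne v$ and $e$ leaves $v$ in the direction of $c$.

**Lemma 1.**

(a) *Let $e\subset V_s$ be an edge of height $h$ whose ends have weights $u,u'$. The triangle with apex $s$ and base $e$ has apex angle*
$$\varphi=f_h(u)+f_h(u')=\int_{-u'}^{u}f_h'(y)\,dy\tag{2}$$
*and area $u+u'-\varphi$. In particular $u+u'>0$.*

(b) *The weights $u_1,\dots,u_p$ of the ends at a finite vertex of valence $p\ge3$ satisfy*
$$\sum_i u_i=(p-2)\frac\pi2,\qquad u_i+u_j>0\quad(i\ne j).$$

*Proof.* (a) For an end $(e,v)$ of weight $u$, the triangle $scv$ has a right angle at $c$ and angle $\pi/2-|u|$ at $v$. It degenerates if $u=0$. The identity $\cos(\angle v)=\cosh h\,\sin(\angle s)$, which also holds for ideal $v$, shows that its angle at $s$ is $f_h(|u|)$.

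The triangle over $e$ is the sum or difference of the right triangles of the two ends. A right triangle is subtracted exactly when its weight is negative. This gives (2). The area is the angle defect $\pi-\theta-\theta'-\varphi=u+u'-\varphi$.

(b) Join the vertex $v$ to each $s$ with $v\in V_s$. These segments and the edges at $v$ divide the full angle at $v$ into the angles $\theta_1,\dots,\theta_p$, each occurring twice. So the $\theta_i$ are positive and sum to $\pi$, which gives both claims. ∎

The weights at a vertex can be negative, but Jensen's inequality still applies to them.

**Lemma 2.** *Let $r>0$ and $\lambda=f_r(\pi/6)/(\pi/6)=3\alpha(r)/\pi$. At every finite vertex,*
$$\sum_i f_r(u_i)\le\lambda\sum_i u_i ,$$
*with equality only if $p=3$ and every $u_i=\pi/6$.*

*Proof.* By Lemma 1(b), at most one weight is negative. If, say, $u_1<0$, replace the pair $(u_1,u_2)$ by $(0,u_1+u_2)$. This preserves $\sum u_i$. It does not decrease $\sum f_r(u_i)$, because subadditivity gives
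$$f_r(u_2)\le f_r(-u_1)+f_r(u_1+u_2).$$

All the numbers now lie in $[0,\pi/2]$, and their mean is $\bar u=(p-2)\pi/(2p)\ge\pi/6$. By concavity,
$$\sum_i f_r(u_i)\le p\,f_r(\bar u)\le\lambda\,p\,\bar u .$$
Equality forces $\bar u=\pi/6$, so $p=3$. It also forces all the numbers to equal $\bar u$, so no replacement was made. ∎

## 3. Proof of Theorem A

### 3.1. The upper bound

Let $F=\mathbb H^2/\Gamma$ have injectivity radius $r$ at $x$, and write $\alpha=\alpha(r)$, $\beta=\beta(r)$. Let $S\subset\mathbb H^2$ be the preimage of $x$. Its points are at least $2r$ apart, so every Voronoi edge has height $h\ge r$. Fix $o\in S$. Then $D=V_o$ is a Dirichlet polygon.

The group $\Gamma$ acts freely on $\mathbb H^2$. It therefore acts freely on edges, since an element that preserves an edge fixes its foot. So the orbit of an edge $V_s\cap V_t$ contains exactly two sides of $D$, obtained by moving $s$ or $t$ to $o$.

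Below, $\sum$ denotes the sum over the finitely many $\Gamma$-orbits of ends. Its terms can be grouped in pairs, one pair for each orbit of edges. The terms for finite ends can also be grouped by orbits of vertices, each group consisting of all the ends at one representative vertex. The number $N$ of orbits of ideal ends equals the number of ideal vertices of $D$, so $N\ge n$ by (D).

Cut $D$ into triangles with apex $o$, one over each side. Their apex angles sum to $2\pi$, and their areas sum to $2\pi(2g-2+n)$. By Lemma 1(a),
$$\sum f_h(u)=\pi,\qquad \sum u=\pi(2g-1+n).\tag{3}$$

**Group by edges.** The integral (2) is over an interval of positive length, and its integrand is strictly decreasing in $h$. Hence
$$\pi=\sum f_h(u)\le\sum f_r(u),\tag{4}$$
with equality only if every height is $r$.

**Group by vertices.** Lemma 2 bounds the contribution of each finite vertex. Each ideal end contributes $f_r(\pi/2)=\lambda\pi/2-\delta$, where $\delta=\tfrac32\alpha-\beta$. We have $\delta>0$ because $f_r(u)/u$ is strictly decreasing. Hence
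$$\sum f_r(u)\le\lambda\sum u-N\delta\le3\alpha\,(2g-1+n)-n\bigl(\tfrac32\alpha-\beta\bigr)=\tfrac12\Phi(r).\tag{5}$$

Together, (4) and (5) give $\Phi(r)\ge2\pi$, that is, $r\le r_{g,n}$.

### 3.2. Finiteness

Now let $r=r_{g,n}$, and put $q=4g+n-2\ge1$, so that
$$3q\,\alpha+2n\,\beta=2\pi.\tag{6}$$
Take a right triangle with a leg of length $r$ and opposite angle $\pi/3$ or $0$, and double it across the hypotenuse. Call the result a *compact kite* or an *ideal kite*, respectively. A kite has two sides of length $r$, which meet at its *apex* and end at right angles. The compact kite has apex angle $\alpha$ and opposite angle $2\pi/3$. The ideal kite has apex angle $2\beta$ and an ideal opposite vertex.

Suppose $F$ has injectivity radius $r$ at $x$. Then equality holds throughout (4) and (5). So all heights equal $r$, all finite ends have $\theta=\pi/3$, and $N=n$. The segments from $o$ to the feet of the sides therefore cut $D$ into kites. There are $n$ ideal kites, and so by (6) there are $3q$ compact ones. Their cyclic order determines $D$ up to orientation-preserving isometry.

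Each side-pairing isometry preserves orientation, takes foot to foot, and moves $D$ to the other side of the target edge. It is therefore determined by the two sides that it pairs. There are finitely many cyclic orders and finitely many pairings, hence finitely many possible surfaces $F$.

### 3.3. Existence

In a closed oriented surface of genus $g$, take the standard bouquet of $2g$ loops whose complement is a disc. For $g=0$ this is a point. Attach $n$ pendant edges at the base point, which then has valence $q+2$. Expand the base point into a tree with $q$ trivalent vertices. Cutting the surface along the resulting graph gives a topological polygon with paired sides. It has $3q$ corners at trivalent vertices and $n$ corners at univalent vertices.

Around a point $o\in\mathbb H^2$, lay out kites with apex $o$ in the cyclic order of these corners. Use a compact kite for each trivalent corner and an ideal kite for each univalent one. By (6) they close up to form a polygon $P$ circumscribed about the disc of radius $r$ centered at $o$.

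The point of tangency divides each side of $P$ into two parts, and the length of each part depends only on the type of its corner. We can therefore glue the sides isometrically according to the given pairing, matching the points of tangency.

At each trivalent vertex, three angles $2\pi/3$ meet, so the metric is smooth. At each ideal vertex, the two adjacent sides are glued to each other. By the symmetry of the kite, their points of tangency lie on one horocycle centered at that vertex. The horocyclic arcs thus close up, and we obtain a complete cusp.

The result is a complete, oriented, finite-area hyperbolic surface of genus $g$ with $n$ cusps. The open disc of radius $r$ about $o$ lies in the interior of $P$, so it embeds. The injectivity radius at its center is thus at least $r_{g,n}$, and equals $r_{g,n}$ by §3.1. This proves Theorem A. ∎

## 4. Proof of Theorem B

### Definitions

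We recall the definitions from [4]. For a finite Voronoi vertex $v$, let $J_v=\operatorname{dist}(v,S)$, and let $C_v$ be the convex hull of the points of $S$ nearest to $v$. This polygon is inscribed in the circle of radius $J_v$ about $v$. Its sides are the segments dual to the edges at $v$.

An edge is *centered* if its foot lies in its interior. Equivalently, both of its weights are positive. Form the graph consisting of all finite Voronoi vertices and all non-centered edges. The compact centered dual two-cells are the sets
$$C=\bigcup_{v\in T}C_v,$$
where $T$ is a component of this graph with finitely many vertices and only compact edges, and $v$ runs over its vertices. The other components give unbounded cells, which contain either infinitely many points of $S$ or a triangle with an ideal vertex.

The edges of $\partial C$ are the segments dual to the centered edges with an endpoint in $T$. We count such a segment twice if both endpoints lie in $T$, which only strengthens the statement. Thus $k$ is the number of ends $(e,v)$ with $v\in T$ and $e$ centered. Put $r=d/2$. The hypothesis says that these edges $e$ have height at least $r$.

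We need two more standard identities for the right triangle $scv$, whose hypotenuse is $J_v$, and a consequence of the first of them and (1). For a finite end $(e,v)$ of height $h$ and weight $u$,
$$\sinh J_v=\frac{\sinh h}{\cos u},\qquad \tan f_h(u)=\frac{\tan u}{\cosh J_v},\qquad f_h'(u)=\frac1{\cosh J_v}.\tag{7}$$

Take $\tau=\pi/6$ for the first assertion of the theorem, and $\tau=\pi/4$ for the second, where $k\ge4$. Define $R$ and $\mu$ by
$$\sinh R=\frac{\sinh r}{\cos\tau},\qquad \mu=\frac{f_r(\tau)}{\tau}<1 .$$
In this section, $\sum$ denotes the sum over all ends $(e,v)$ with $v\in T$.

### Step 1: $\operatorname{Area}(C)=2\sum\bigl(u-f_h(u)\bigr)$

The side of $C_v$ dual to an end $(e,v)$ cuts off an arc of central angle $2\theta$. The isosceles triangle with apex $v$ over this side consists of two copies of $scv$, so its area is $2(|u|-f_h(|u|))$. The polygon $C_v$ is the signed sum of these triangles. A triangle is subtracted exactly when $2\theta>\pi$, that is, when $u<0$. This proves the formula for each $C_v$.

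It remains to check that $C_v$ and $C_w$ have disjoint interiors for $v\ne w$. In the hyperboloid model,
$$z\longmapsto\frac{\cosh\operatorname{dist}(z,v)}{\cosh J_v}-\frac{\cosh\operatorname{dist}(z,w)}{\cosh J_w}$$
is the restriction of a non-zero linear form. It is $\le0$ at the vertices of $C_v$ and $\ge0$ at those of $C_w$, so it separates their interiors.

### Step 2: $J_v\ge R$ for every vertex $v$ of $T$

It suffices to treat a vertex $v\in T$ with $J_v$ minimal.

Every end at $v$ of weight $u>0$ belongs to a centered edge. Otherwise the other endpoint $w$ of that edge would lie in $T$, with a weight $u'$ satisfying $-u<u'\le0$ by Lemma 1(a). Then (7) would give $J_w<J_v$.

Next, some end at $v$ has weight $u\ge\tau$. By Lemma 1(b), the mean weight at $v$ is at least $\pi/6$, and it is at least $\pi/4$ if $v$ has valence at least $4$. In the remaining case, $v$ is trivalent and $k\ge4$, so $v$ lies on a non-centered edge. By the previous paragraph, the end of that edge at $v$ has weight $\le0$. The other two weights then sum to at least $\pi/2$, so one is at least $\pi/4$.

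An end at $v$ with $u\ge\tau$ belongs to a centered edge, so it has $h\ge r$. By (7), $\sinh J_v\ge\sinh r/\cos\tau=\sinh R$.

### Step 3: $\sum f_h(u)\le\mu\sum u$

Let $\psi(u)=\arctan(\tan u/\cosh R)$. Its derivative
$$\psi'(u)=\frac{\cosh R}{1+\sinh^2R\,\cos^2u}$$
is increasing on $[0,\pi/2)$, so $\psi$ is convex there. Also $\psi(0)=0$. The identities (7), applied to the right triangle with $h=r$ and $u=\tau$, give $\psi(\tau)=f_r(\tau)=\mu\tau$. Hence
$$\psi(u)\le\mu u\quad(0\le u\le\tau),\qquad \frac1{\cosh R}=\psi'(0)\le\mu .$$

Consider an end of a centered edge at a vertex of $T$. If $u\ge\tau$, then $f_h(u)\le f_r(u)\le\mu u$, because $h\ge r$ and $f_r(u)/u$ is decreasing. If $0<u<\tau$, then $f_h(u)\le\psi(u)\le\mu u$, by (7) and Step 2.

The remaining ends come in pairs, one pair for each edge of $T$. Let their weights be $u'\le0<u$, with $u'$ at the vertex $w$. By (2), concavity, (7) and Step 2,
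$$f_h(u)+f_h(u')=\int_{|u'|}^{u}f_h'(y)\,dy\le\frac{u+u'}{\cosh J_w}\le\mu\,(u+u').$$
Adding these inequalities completes Step 3.

### Conclusion

Let $T$ have $a$ vertices and $b$ edges, and let $p_v$ be the valence of $v$ in the Voronoi tessellation. Since $T$ is connected, $b\ge a-1$. So
$$M:=\sum_{v\in T}(p_v-2)=k+2b-2a\ge k-2 .$$
Also $M\ge1$, since each $p_v\ge3$. Steps 1 and 3 and Lemma 1(b) give
$$\operatorname{Area}(C)\ge2(1-\mu)\sum u=M(1-\mu)\pi .$$

For $\tau=\pi/6$ we have $(1-\mu)\pi=\pi-3\alpha(r)$, the area of the equilateral triangle of side $d$. This proves the first assertion.

For $\tau=\pi/4$ we have $(1-\mu)\pi=\pi-4f_r(\pi/4)$. By the formula of Step 1, this is half the area of the regular quadrilateral of side $d$. It remains to identify it with $A_m(d)$.

A triangle with two sides of length $d$ splits into two congruent right triangles with hypotenuse $d$. Their acute angles $\xi,\eta$ satisfy $\tan\xi\,\tan\eta=1/\cosh d$. By the tangent addition formula and the inequality of arithmetic and geometric means, the area $\pi-2(\xi+\eta)$ is largest when $\xi=\eta$. The triangle is then half of the regular quadrilateral, and its third side is a diameter of its circumcircle. Thus $(1-\mu)\pi=A_m(d)$, which proves Theorem B. ∎
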